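# Perfect transmission and hard-box levels beyond the double Dirac delta potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two Dirac deltas of equal or opposite strength transmit perfectly ($T=1$) at the levels of a hard box. We study how far this correspondence extends. For three wide classes of even potentials we prove that every zero of the reflection amplitude has real energy, and that the $n$-th zero lies between the $(n-1)$-th and $(n+1)$-th levels of a hard box. The classes are barriers that rise towards their edges, convex potentials, and wells or delta arrays whose edges dominate their interior. No weak coupling is assumed. The conditions give exact classifications of layered potentials whose zeros are real for all layer widths. For even arrays of $N$ deltas this forces $N\le4$. Exact coincidence with the box levels occurs only for a constant potential with equal or opposite deltas at its edges. We also extend the parity rule for two deltas to any number of deltas.

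## I. INTRODUCTION

A scatterer of finite range with Dirac deltas at its edges can be written as
$$V(x)=U(x)+h_-\delta(x+a)+h_+\delta(x-a).\tag{1}$$
Here $U$ is real and vanishes for $|x|>a$. It is the sum of a piecewise $C^1$ function $U_r$ on $[-a,a]$ and finitely many deltas inside $(-a,a)$. We put $L=2a$, $2m=\hbar^2=1$ and $E=k^2$.

For $U=0$, Ahmed, Kumar, Sharma and Sharma [1] showed that perfect transmission at positive energy requires $h_+=\pm h_-$. Opposite strengths give the levels of an empty box of width $L$. Equal strengths give the even levels of a box of width $2L$ with a delta at its centre. Noting that the square well behaves similarly, they asked how general this link with hard boxes is.

Symmetry alone does not guarantee it. Hernandez-Coronado, Krejčiřík and Siegl [2] cast perfect transmission as a $\mathcal{PT}$-symmetric spectral problem. They found numerically that such energies of even step potentials can merge in pairs and disappear. Related transitions occur for truncated potentials $-|x|^p$ [3]. Other work treats two general point interactions [4], the design of individual transparent energies [5], and their relation to individual box levels [6]. Inverse scattering describes the possible sets of reflection zeros [7], but does not tell from the shape of $V$ whether they are real.

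In the Born approximation the question is classical. Pólya [8] proved that the cosine transform of a positive non-decreasing function on an interval $[0,a]$ has only real zeros. We know of no earlier shape criterion of this kind for the exact amplitude.

Our main result, Theorem 1, gives three such criteria and locates every zero among the levels of a hard box. Theorem 2 shows that the criteria are also necessary when the layer widths, or the overall height, may vary. Theorem 3 finds all potentials for which the exact identities of [1] persist. Theorem 4 treats the parity of general delta arrays.

## II. SCATTERING COEFFICIENTS AND HARD-BOX LEVELS

### A. The reflection function

Let $c,s$ solve $-\psi''+U\psi=E\psi$ with $c=s'=1$ and $c'=s=0$ at $x=-a$. Their values at $x=a$ are real entire functions of $E$, with $cs'-c's=1$. Define
$$2F=c'+Es+h_+c+h_-s'+h_+h_-s,\qquad D=s'-c+(h_+-h_-)s.\tag{2}$$
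Let $\psi$ be the solution for $V$ that equals $e^{ikx}$ for $x<-a$. For $x>a$ its coefficient of $e^{-ikx}$ is $-b/2ik$, where
$$b(k)=2F+ikD=\int e^{ikx}V\psi\,dx,\qquad \frac1T=1+\frac{|b|^2}{4E}\quad(E>0).\tag{3}$$
We call $E$ *reflectionless* if $F(E)=D(E)=0$. For $E>0$ this means $T=1$.

Put $G=e^{L|\mathrm{Im}\,k|}$. Iterating the Volterra equations for $c$ and $s$ gives, for large complex $k$,
$$c,\ s'=\cos kL+O(G/|k|),\qquad ks=\sin kL+O(G/|k|),\tag{4}$$
$$c'+Es=\int U\cos2kx\,dx+O(G/|k|),\qquad k(s'-c)=\int U\sin2kx\,dx+O(G/|k|).\tag{5}$$
Thus $F=O(G)$. Since $U$ has no delta at $\pm a$, both integrals are $o(G)$ as $E\to-\infty$.

If $V$ is even, we write $h_\pm=h$. Then $D=0$ and the reflection probability is $R=F^2/(E+F^2)$. The positive zeros of $F$ are the perfect transmission energies, and $F(0)=0$ is the threshold anomaly $R(0)=0$ of [1]. Section III C, which does not use Theorems 1 and 2, shows that $F\not\equiv0$ when $V\neq0$.

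For even $V$, take even and odd solutions with $u_eu_o'-u_e'u_o=1$. On $(0,a]$ set
$$y=u_eu_o,\qquad q=y',\qquad p=u_e'u_o'.$$
Away from the deltas they satisfy
$$q^2-4py=1,\qquad q'=2p+2(U-E)y,\qquad p'=(U-E)q.\tag{6}$$
A delta of strength $v$ sends $(y,q,p)$ to $(y,\,q+2vy,\,p+vq+v^2y)$. The initial value is $(0,1,v_0/2)$, where $v_0$ is the strength of the central delta, if there is one. At $x=a$ we have $s=2y$, $c=s'=q$ and $c'=2p$, so
$$F=p+Ey+hq+h^2y.\tag{7}$$

### B. The boxes

We use three sets of levels.

- The zeros $\mu_1<\mu_2<\cdots$ of $s$ are the levels of $U$ between rigid walls at $\pm a$.
- The zeros $\lambda_1(g)<\lambda_2(g)<\cdots$ of $s'+gs/2$ are the even levels of a doubled box. This box has width $2L$, contains $U$ and its mirror image, and has a delta of strength $g$ at its centre.
- For even $V$, the zeros $\nu_0<\nu_1<\cdots$ of $p+hq+h^2y$ are the levels of $V$ with $\psi'=0$ just outside the edges.

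Put $\mu_0=\lambda_0=-\infty$. By Sturm theory all these zeros are simple, and
$$\mu_{n-1}<\lambda_n<\mu_n,\qquad \nu_{n-1}<\mu_n<\nu_{n+1},\qquad \sqrt{\mu_n}=n\pi/L+O(1/n).\tag{8}$$
Each of the three functions is positive below its first zero. For even $V$ we also have $q(a)=(-1)^n$ at $E=\mu_n$.

### C. Opacity

Let $V$ be even, let $E>\max(0,\sup U_r)$, and put $\kappa(x)=\sqrt{E-U_r(x)}$. Consider an interface where $\kappa$ jumps from $\kappa_-$ to $\kappa_+$ and which carries a delta of strength $v$. Its *opacity* $\omega\geq0$ is defined by
$$\cosh\omega=\frac{\kappa_-^2+\kappa_+^2+v^2}{2\kappa_-\kappa_+}.$$
By itself the interface reflects with probability $\tanh^2(\omega/2)$. Let $\omega_e$ be the opacity of an edge, where $\kappa_+=k$ and $v=h$. The opacity of the interior is
$$\Omega(E)=\sum\omega+\int_{-a}^{a}|\kappa'/\kappa|\,dx,$$
with the sum over the interfaces in $(-a,a)$ and the integral over the smooth pieces.

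These hyperbolic parameters and their triangle inequality are known [9,10]. We need them in the following form. Set
$$A=\kappa y+p/\kappa=\sinh\chi,\qquad B=\kappa y-p/\kappa .$$
By (6), $B^2+q^2=\cosh^2\chi$. On smooth pieces $A'=B\kappa'/\kappa$, so $|\chi'|\le|\kappa'/\kappa|$. Where $\kappa$ is constant, the vector $(B,q)$ rotates at the rate $2\kappa$. At an interface, direct substitution gives
$$A_+=A\cosh\omega+\mathbf m\cdot(B,q),\qquad \mathbf m=\Big(\frac{\kappa_+^2-\kappa_-^2+v^2}{2\kappa_+\kappa_-},\ \frac{v}{\kappa_+}\Big),\qquad|\mathbf m|=\sinh\omega.\tag{9}$$
Hence $\chi$ changes by at most $\omega$. It changes by exactly $\pm\omega$ when $(B,q)$ points along $\pm\mathbf m$.

At $x=0^+$, $|\chi|$ is half the opacity of the central delta. At the edge, $A_+=F/k$. If $\chi$ denotes the value just inside the edge, and $\theta$ the angle there between $\mathbf m$ and $(B,q)$, we obtain
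$$F/k=\sinh\chi\cosh\omega_e+\cosh\chi\sinh\omega_e\cos\theta,\qquad|\chi|\le\Omega/2.\tag{10}$$

### D. Counting the zeros

**Lemma.** *Let $V\neq0$ be even. Suppose that $t_0<t_1<\cdots$ satisfy $t_n\le\mu_{n+1}$ and $\tau(-1)^nF(t_n)\geq0$, with a fixed sign $\tau$. Then all zeros of $F$ are real. Listed as $\epsilon_1\le\epsilon_2\le\cdots$ with multiplicity, they obey $t_{n-2}\le\epsilon_n\le t_n$, where $t_{-1}=-\infty$. If also $\tau F>0$ on $(-\infty,t_0]$, then $\epsilon_n\geq t_{n-1}$.*

*Proof.* The interval $[t_i,t_j]$ contains at least $j-i$ zeros. To see this, add a small multiple of a real polynomial that makes the alternation at $t_i,\dots,t_j$ strict, and apply Hurwitz's theorem. Hence there are at least $n$ zeros in $[t_0,t_n]$.

Let $n_F(r)$ count the zeros in $|E|\le r$, and let $n_\mu(r)$ count the levels $\mu_n\le r$. Jensen's formula [11] and $F=O(G)$ give
$$\int_1^X\frac{n_F(r)}r\,dr\le\frac{2L}\pi\sqrt X+O(1).$$
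By (8) and Stirling's formula,
$$\int_1^X\frac{n_\mu(r)}r\,dr=\frac{2L}\pi\sqrt X-\frac12\log X+O(1).$$
So $n_F\geq n_\mu+1$ cannot hold for all large $r$. Therefore:

$(\ast)$ $F$ cannot have $j+2$ or more zeros in $|E|\le\mu_{j+1}$ for all large $j$.

A conjugate pair of non-real zeros, together with the $j$ zeros in $[t_0,t_j]$, would violate $(\ast)$. So would $i+2$ zeros below $t_i$. This proves the first assertions.

For the last one, suppose that $i+1$ zeros lie below $t_i$. If $F(t_j)=0$ for all $j\geq i$, then $(\ast)$ fails. Otherwise take the first $j\geq i$ with $F(t_j)\neq0$. At least $j+1$ zeros lie below $t_j$. The signs of $F$ show that their number has the parity of $j$. It is therefore at least $j+2$, which was excluded above. ∎

## III. PERFECT TRANSMISSION ENERGIES

### A. One zero for each box level

Write $U_a=U_r(a^-)$.

**Theorem 1.** *Let $V\neq0$ be even and satisfy one of the following conditions.*

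*(i) $U_r\le0$, and $\Omega(E)\le2\omega_e(E)$ for all $E>0$. The deltas may have either sign.*

*(ii) $h\geq0$, and $U$ has no deltas, is non-negative, and is non-decreasing in $|x|$ on $[-a,a]$.*

*(iii) The differences $\nu_n-\mu_n$, $n\geq1$, do not take both signs. This holds whenever $U$ is convex on $[-a,a]$ and $h\geq0$.*

*Then all zeros of $F$ in the complex $E$ plane are real. Listed increasingly with multiplicity, they satisfy*
$$e_{n-1}\le\epsilon_n\le e_{n+1}\qquad(n\geq1).\tag{11}$$
*In (ii) and (iii), $e_n=\mu_n$. In (i), $e_n=\lambda_n(g)$, with $g=h+U_a/h$ for $h\neq0$ and $g=0$ for $h=0$. In (ii) all zeros are positive.*

Thus the number of zeros below any energy differs from the number of box levels by at most one. Every positive zero is an energy with $T=1$.

Case (i) contains the symmetric double delta, for which $\Omega=0$ and $g=h$, exactly as in [1]. It also contains every well without interior deltas that deepens towards its edges, for any $h$. Indeed, for such a well
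$$\Omega=2\log[\kappa(a)/\kappa(0)]\le2\log[\kappa(a)/k]\le2\omega_e .$$
Case (ii) contains double barriers with arbitrary monotone inner flanks, including the tunnelling regime. Case (iii) contains truncated parabolic and triangular wells.

In each case we construct the energies $t_n$ required by the Lemma.

**Case (i): dominant edges.** Here $y,q,p$ are evaluated at $x=a$.

First let $h=0$. Then $U_a<0$, since otherwise $\Omega=\omega_e=0$ and $V=0$. Take $t_n=\lambda_{n+1}(0)$ and $\sigma=(-1)^n$. At this energy $q=0$, $\sigma y>0$ and $p=-1/(4y)$. If $t_n\le0$, then (7) gives $\sigma F<0$. If $t_n>0$, then $\sigma B>0$ and $\mathbf m=(-\sinh\omega_e,0)$, so (10) gives
$$\sigma F/k=\sinh(\sigma\chi-\omega_e)\le0 .$$
The Lemma yields (11).

Now let $h\neq0$. Put $\beta=h-g/2=(h^2-U_a)/(2h)$, which has the sign of $h$. Define
$$\tilde q=q+gy,\qquad\tilde p=p+\tfrac12gq+\tfrac14g^2y,\qquad K^2=E+\beta^2 .$$
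Then
$$\tilde q^2-4\tilde py=1,\qquad F=\tilde p+\beta\tilde q+K^2y,$$
and the zeros of $\tilde q$ are the $\lambda_n=\lambda_n(g)$.

Fix $n\geq1$ and let $\sigma=(-1)^n\,\mathrm{sgn}\,h$. On $[\lambda_n,\lambda_{n+1}]$ we have $\sigma\beta\tilde q\geq0$. At one end of this interval $\sigma\tilde p>0>\sigma y$, and at the other end both signs are reversed. The first end is the left one if $h>0$ and the right one if $h<0$.

If $K^2\le0$ at the first end, take it as $t_n$. Then $\sigma F>0$.

Otherwise both $K^2$ and $\sigma(\tilde p-K^2y)$ are positive there. Move into the interval, and let $t_n$ be the first energy at which one of them vanishes. This happens before the other end is reached. There are three possibilities at $E=t_n$.

1. $K=0$. Then $\sigma\tilde p\geq0$, so $\sigma F\geq0$.

2. $K>0$, $\tilde p=K^2y$ and $E\le0$. Then $F=\beta\tilde q+2K^2y$, with $|\tilde q|>2K|y|$ and $K\le|\beta|$. Hence $\sigma F>0$.

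3. $K>0$, $\tilde p=K^2y$ and $E>0$. Here $K^2=\kappa^2+g^2/4$, where $\kappa=\kappa(a)$. Therefore
$$(B,q)=q\Big(\frac g{2\kappa},1\Big),\qquad\mathbf m=\frac hk\Big(\frac g{2\kappa},1\Big).$$
Since $|\tilde q|>2K|y|\geq|gy|$, $q$ has the sign of $\tilde q$. Thus $\cos\theta=\sigma$, and (10) gives $\sigma F/k=\sinh(\sigma\chi+\omega_e)\geq0$.

The $t_n$ increase strictly and lie in $[\lambda_n,\lambda_{n+1}]$. By (4) and (5), $F/q\to h$ as $E\to-\infty$. We may therefore take $t_0$ very negative, and the last part of the Lemma gives (11).

**Case (ii): rising barriers.** By (6), $(p+Ey)'=Uq$. Integration by parts turns (7) into
$$F=U(0)\,y(a)+\int_{(0,a)}[y(a)-y(x)]\,dU(x)+hq(a)+h^2y(a).\tag{12}$$
For $E\le0$, $y$ is strictly increasing on $[0,a]$, so $F>0$. We take $t_0=0$.

Let $n\geq1$ and $\sigma=(-1)^n$. Since $dU\geq0$, it suffices to find $t_n\in(\mu_n,\mu_{n+1})$ at which
$$\sigma y(a)=\max_{[0,a]}\sigma y,\qquad\sigma q(a)\geq0.\tag{13}$$

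For $E\in(\mu_n,\mu_{n+1})$ we have $\sigma y(a)>0$. Let $z(E)$ be the largest zero of $y$ in $[0,a)$. The zeros of $y$ are simple by (6), so $z(E)$ is continuous, and so is
$$M(E)=\min_{[z,a]}\sigma q .$$
As $E\downarrow\mu_n$, we have $z\to a$ and $M\to1$. As $E\uparrow\mu_{n+1}$, we have $\sigma q(a)\to-1$. Hence $M(t_n)=0$ for some $t_n$, and we fix $E=t_n$.

Now $\sigma y$ is non-decreasing on $[z,a]$, and $q$ has a first zero $x_1\in(z,a]$. Put $Y=\sigma y(x_1)>0$. To prove (13) it remains to show that $\sigma y\le Y$ on $[0,z]$.

We use a quantity in the spirit of Sonin's theorem on successive maxima [12], adapted to the product $y$:
$$P(x)=1+4\sigma Y\,[p+(E-U)y]-4(E-U)Y^2 .$$
By (6),
$$dP=4Y(Y-\sigma y)\,dU,\qquad P=q^2\ \text{ wherever }\sigma y=Y.$$
These relations hold in classically forbidden regions too.

Suppose that $\sigma y>Y$ somewhere in $[0,z]$, and let $x_2$ be the supremum of such points. Then $\sigma y(x_2)=Y$, and $\sigma y\le Y$ on $[x_2,x_1]$. Therefore
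$$0=P(x_1)=q(x_2)^2+4Y\int_{x_2}^{x_1}(Y-\sigma y)\,dU .$$
Both terms are non-negative, so both vanish.

Let $x_3$ be the last point of $[x_2,z)$ with $\sigma y=Y$. Then $q(x_3)=q(x_1)=0$, and $U$ is constant on $(x_3,x_1)$. On that interval $q''=4(U-E)q$ and $q\not\equiv0$, which forces $E>U$. By monotonicity, $E>U$ on all of $[0,x_1)$.

At $x_2$ we have $\sigma p=-1/(4Y)$. So (6) gives $\sigma y''<0$ on both sides of $x_2$, and $x_2$ is a strict local maximum of $\sigma y$. This contradicts its definition.

Thus (13) holds, and (12) gives $\sigma F(t_n)\geq0$. The Lemma yields $\epsilon_1>0$ and $\mu_{n-1}<\epsilon_n<\mu_{n+1}$.

**Case (iii): ordered levels and convex potentials.** At $E=\mu_n$ we have $y(a)=0$, so $F$ equals the function whose zeros are the $\nu_j$. By (8),
$$\mathrm{sgn}\,F(\mu_n)=(-1)^n\,\mathrm{sgn}(\nu_n-\mu_n).\tag{14}$$
The Lemma therefore applies with $t_n=\mu_{n+1}$ and gives (11).

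It remains to prove $\mu_n\le\nu_n$ for convex $U$ and $h\geq0$. Rohleder [13] proved this, with $h=0$, for the first level of an even convex potential and for finitely many levels of a weak one. We need all levels at any strength. The use of derivatives of eigenfunctions as trial functions goes back to Payne [14].

Since $\nu_n$ increases with $h$, we may assume $h=0$. Let $u$ be the eigenfunction of $\nu_n$, which has $n$ zeros. The function $Q=\nu_n-U$ is concave. Around each zero of $u$ take the maximal interval $I$ on which $u'\neq0$. These $n$ intervals are disjoint, and $u'$ vanishes at their ends.

Inside $I$, the product $uu'$ is first negative and then positive, and it vanishes at both ends. Hence $(uu')'=-Qu^2\le0$ at both ends, so $Q\geq0$ there. Since $u'$ is not constant, $Q\not\equiv0$ on $I$, and concavity gives $Q>0$ inside $I$.

Put $\phi=u'$, so that $\phi'=-Qu$ and $\phi''=-Q\phi+U'u$. Then
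$$\int_I(\phi'^2-Q\phi^2)\,dx=\int_I\frac{U'}Q\,\phi\phi'\,dx=-\frac12\int_I\phi^2\,d\Big(\frac{U'}Q\Big)\le0,$$
because $U'/Q=-(\log Q)'$ is non-decreasing. The boundary terms vanish even if $Q=0$ at an end. There $Q$ is bounded below by a multiple of the distance to that end, while $\phi^2$ vanishes at least quadratically.

We have found $n$ disjointly supported trial functions for the hard box, each with Rayleigh quotient at most $\nu_n$. The min-max principle gives $\mu_n\le\nu_n$. ∎

### B. Necessity of the conditions

A *stack* is an even potential with $U_r=U_j$ for $x_j<|x|<x_{j+1}$, where $0=x_0<\cdots<x_{J+1}=a$. Deltas of fixed strengths may sit at the points $\pm x_j$, and we assume $(U_J,h)\neq(0,0)$. The opacities $\Omega$ and $\omega_e$ do not depend on the widths $d_j=x_{j+1}-x_j$.

**Theorem 2.**

*(a) A stack with all $U_j\le0$ has only real zeros of $F$ for all widths if and only if $\Omega\le2\omega_e$ for all $E>0$.*

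*(b) A stack without deltas and with some $U_j>0$ has only real zeros for all widths if and only if $0\le U_0\le\cdots\le U_J$.*

*(c) Let $V$ be any even potential (1). The non-zero potentials obtained by adding a real constant to $U$ on $(-a,a)$ all have only real zeros if and only if the differences $\nu_n-\mu_n$ do not take both signs.*

*Proof.* Sufficiency follows from Theorem 1. In (c), note that a constant shifts $\nu_n$ and $\mu_n$ equally.

(a) Take any stack, and suppose that $\Omega>2\omega_e$ at some $E_0>\max(0,U_0,\dots,U_J)$. The vector $(B,q)$ rotates uniformly in each layer. We can therefore choose $d_0,\dots,d_{J-1}$ so that, at $E_0$, every interface increases $|\chi|$ by its full opacity. Then $|\chi|=\Omega/2>\omega_e$ in the last layer.

Let that layer have width $d$ and wave number $\kappa$. Near $E_0$,
$$F=f_0(E)+f_1(E)\cos2\kappa d+f_2(E)\sin2\kappa d,$$
where the $f_i$ are analytic and independent of $d$. By (10), $f_0^2>f_1^2+f_2^2>0$ at $E_0$.

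Put $\kappa_0=\kappa(E_0)$ and $E=E_0+\kappa_0\zeta/d$, and let $d\to\infty$ with $\kappa_0d\in\pi\mathbb Z$. Then $F$ converges, locally uniformly in $\zeta\in\mathbb C$, to
$$f_0(E_0)+f_1(E_0)\cos\zeta+f_2(E_0)\sin\zeta .$$
This function has zeros, and none of them is real. By Hurwitz's theorem, $F$ has non-real zeros for large $d$. This proves (a).

(b) Let some widths tend to zero. By Hurwitz's theorem, every non-zero stack obtained by deleting layers again has only real zeros for all widths. Keep two layers $i<j$ with $U_j\neq0$. The argument for (a) then requires
$$\Big|\log\frac{E-U_i}{E-U_j}\Big|\le\Big|\log\frac{E-U_j}E\Big|\qquad\text{for }E>\max(0,U_i,U_j).$$
This fails as $E\downarrow U_i$ if $U_i>\max(0,U_j)$. It also fails if $U_i<0<U_j$.

Since some height is positive, it follows that $U_J>0$, that no height is negative, and that the positive heights are non-decreasing. Finally, a zero layer cannot follow a positive one, because the three-layer stack $(U_i,0,U_J)$ has $\Omega>2\omega_e$.

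(c) Adding $\gamma$ to both $U$ and $E$ replaces $F$ by $F+\gamma y$, where $y=y(a)$. If $F/y$ is constant, then $\nu_n=\mu_n$ for all $n\geq1$ by (14). Otherwise the hypothesis says that $F/y$ takes no real value in the upper half plane. Its imaginary part then has a fixed sign there, so its non-zero residues have a common sign. At $\mu_n$ the derivative $\partial_Ey$ has sign $(-1)^n$. By (14), the residue there has the sign of $\nu_n-\mu_n$. ∎

Consider an even array of $N\geq2$ non-zero deltas, with edge strength $h$ and interior strengths $v_j$. The condition in (a) becomes
$$\sum_j\operatorname{arsinh}\frac{|v_j|}{2k}\le2\operatorname{arsinh}\frac{|h|}{2k}\qquad(k>0).$$
The limit $k\to0$ forces $N\le4$. For $N=3$, the limit $k\to\infty$ forces $|v|\le2|h|$, and this suffices by concavity. Table I lists the outcome.

**TABLE I.** Even delta arrays whose reflection zeros are real for all symmetric spacings.

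| $N$ | Strengths | Necessary and sufficient condition |
|---|---|---|
| 2 | $(h,h)$ | none, as in [1] |
| 3 | $(h,v,h)$ | $\lvert v\rvert\le2\lvert h\rvert$ |
| 4 | $(h,v,v,h)$ | $\lvert v\rvert\le\lvert h\rvert$ |
| $\geq5$ | any | impossible |

The last row has no counterpart in the Born approximation. There $F$ is replaced by $h\cos kL+\frac12\sum v_j\cos2kx_j$. If $\sum|v_j|<2|h|$, this alternates in sign at $k=n\pi/L$, so by the counting in the Lemma its zeros are real for every $N$ and all spacings.

The three-well potentials in [2] have the form $(U_0,0,U_2)$ with $U_0,U_2<0$. They violate the condition in (a), in agreement with the losses of perfect transmission observed there.

### C. Exact coincidence with box levels

Here no symmetry is assumed.

**Theorem 3.** *Let $V\neq0$ be of the form (1).*

*(a) All the levels $\mu_n$ are reflectionless if and only if $U$ is constant on $(-a,a)$ and $h_+=-h_-$.*

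*(b) All the levels $\lambda_n(g)$ are reflectionless if and only if $U$ equals a constant $\gamma$ on $(-a,a)$, $h_+=h_-=h\neq0$, and $g=h+\gamma/h$.*

Part (a) is closely related to Borg's theorem that a periodic potential with all gaps closed is constant [15]. We use his two-spectra theorem: an integrable $U$ is determined by the zeros of $s$ and of $s'$.

*Proof.* Let $w=s$ in (a) and $w=s'+gs/2$ in (b). If all zeros of $w$ are reflectionless, then $F/w$ and $D/w$ are entire. By (4) and (5), they are $O(|E|^{1/2})$ on the circles $|k|=(l+\frac14)\pi/L$, $l=1,2,\dots$. Hence they are constant.

By (2), $s'-c$ is then a linear combination of $s$ and $s'$. As $E\to-\infty$, it is $o(s)$ by (5), while $s'/s\to\infty$. So $c=s'$. Next, $c'+Es$ is a combination of $s$ and $s'$ that is $o(s')$. So $c'+Es=\gamma s$ for a real constant $\gamma$.

Equation (5) now gives $\int Ue^{2ikx}dx\to0$ for real $k\to\infty$. A non-zero trigonometric sum cannot tend to zero, so $U$ contains no deltas.

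The identity $cs'-c's=1$ becomes
$$s'^2+\xi^2s^2=1,\qquad E=\gamma+\xi^2 .$$
Thus $s'+i\xi s$ is an entire function of $\xi$, of exponential type and without zeros. By (4) it equals $e^{iL\xi}$. So $s$ and $s'$ are those of the constant potential $\gamma$, and Borg's theorem gives $U=\gamma$.

For constant $U=\gamma$, (2) reads
$$2F=(\gamma+h_+h_-)s+(h_++h_-)s',\qquad D=(h_+-h_-)s.$$
Both are multiples of $w$ exactly in the stated cases. They both vanish identically only if $V=0$. ∎

### D. Parity of delta arrays

For more than two deltas, perfect transmission can occur without parity [5]. The rule of [1] does survive when all but finitely many zeros are real, as they are in Theorem 1.

**Theorem 4.** *Let $V=\sum_{j=1}^Nv_j\delta(x-x_j)$, with $v_j\neq0$ and $-a=x_1<\cdots<x_N=a$. Suppose that $b(k)$ has only finitely many non-real zeros. Then either $V$ is even, or $V$ is odd and $v_{j+1}=-v_j$ for all $j$.*

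*Proof.* Inserting the first iterate for $\psi$ in (3) gives, for real $k\to\infty$,
$$b(k)=\sum_jv_je^{2ikx_j}\Big(1+\frac{S_j}{2ik}\Big)+O(k^{-2}),\qquad S_j=\sum_{i<j}v_i-\sum_{i>j}v_i.\tag{15}$$
On the real axis $b(-k)=\overline{b(k)}$. So $b(k)/b(-k)$ is unimodular there and has finitely many zeros and poles. By Hadamard's theorem [11], it equals $e^{i\ell k}$ times a rational function, with $\ell$ real. Hence
$$b(k)=\eta\,e^{i\ell k}\Big(1+\frac\rho{ik}+O(k^{-2})\Big)b(-k),\qquad|\eta|=1.$$

The leading trigonometric sums on the two sides must be identical. Their extreme frequencies give $\ell=0$, and their real coefficients give $\eta=\pm1$. So $V$ is even or odd.

If $V$ is odd, then $\eta=-1$ and $S_{N+1-j}=S_j$. The terms of order $1/k$ then give $S_j=\rho$ for every $j$. Therefore $v_j+v_{j+1}=S_{j+1}-S_j=0$. ∎

## IV. CONCLUSION

The hard-box correspondence of [1] has an exact form and a general form. The exact form holds only for a square well or barrier, possibly of zero height, with equal or opposite deltas at its edges. The general form is the interlacing (11). It holds at all energies for rising barriers, convex potentials and edge-dominated wells or delta arrays. Within these classes, perfect transmission energies cannot be lost by moving off the real axis, and case (ii) extends Pólya's theorem from the Born amplitude to the exact one.

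The conditions are necessary for the families in Theorem 2. We do not claim that they are necessary for a single fixed potential. Stacks that combine positive layers with deltas are covered only in part, and their full classification remains open.
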